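# Phase diagrams for a trapped gas of fermionic atoms and bosonic molecules coupled by a narrow Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the adiabatic phase diagram of a harmonically trapped Fermi gas from the many-body two-channel Hamiltonian, with error bounds, for a Feshbach resonance of small dimensionless width $\gamma$. We prove that the free energy is that of the ideal atom-molecule mixture plus the minimum of a condensate functional with a $|\varphi|^{5/2}$ nonlinearity. The ideal-gas molecule fraction, condensate fraction and critical initial temperature follow as exact limits. The leading correction to the energy is not linear in the width: in a large cloud it is proportional to $\gamma^{10/11}$, with a coefficient that we obtain in closed form. The condensate profile is then the fourth power of an inverted parabola. We treat both adiabatic and sudden changes of the resonance energy.

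## 1. Introduction

Experiments on the BCS-BEC crossover report the condensate fraction as a function of the temperature $T_i$ measured before the magnetic field is swept toward a Feshbach resonance [1,2]. Williams, Nygaard and Clark [3] explained that such data form an *adiabatic* phase diagram. They calculated this diagram for an ideal mixture of atoms and molecules and found a critical initial temperature near $0.2\,T_{\rm F}$, where $T_{\rm F}$ is the Fermi temperature. The coupling that converts atoms into molecules enters their model only through the assumption of chemical equilibrium.

In this article we keep that coupling in the Hamiltonian and make neither a mean-field nor a local density approximation. The small parameter is the width $\gamma=1/k_{\rm F}R^*$, where $-2R^*$ is the effective range. We prove that the diagrams of Ref. [3] become exact as $\gamma\to0$, and we determine the leading correction. For a large number $N$ of atoms, the energy after an adiabatic sweep exceeds its ideal value $E_0$ by

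$$\frac{E-E_0}{Nk_{\rm B}T_{\rm F}}=\frac{11}{26}\left[\frac{1155\sqrt2\,\Gamma(3/4)^8}{\pi^6}\right]^{2/11}\eta_c^{13/11}\gamma^{10/11}+O(\gamma^{23/24}). \tag{1}$$

Here $\eta_c$ is the fraction of atoms bound in condensed molecules in the ideal mixture, and the prefactor is about $0.626$. The fractional power is caused by the trap. A weakly coupled condensate is very dense, so its pair field *grows* as the coupling is reduced and eventually exceeds the Fermi energy.

Interactions have been added to the adiabatic picture in several ways. Carr *et al.* [4] matched entropies between the two ends of the crossover. Chen *et al.* [5] and Hu *et al.* [6] used approximate many-body theories across it. Closest to our work is that of Watabe *et al.* [7], who solved the trapped two-channel model numerically in the mean-field and local density approximations. Their noncondensed molecules are uncoupled, and their cutoff lies at the Fermi scale, which excludes the regime behind Eq. (1). Gurarie and Radzihovsky [8] developed the expansion in powers of the width for a uniform gas and left the trap open. None of these calculations bounds the error relative to the many-body problem.

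Among rigorous results, Goto [9] recently proved stability and the existence of the ground-state energy density for the single-channel zero-range gas. For repulsive trapped bosons, Deuchert, Seiringer and Yngvason [10] showed that the free energy is the ideal one plus a Gross-Pitaevskii energy. The form of our result, and the deduction of condensation from it, follow their example. The new difficulty is that our coupling has no definite sign and needs renormalization. We control it by completing squares and using the anticommutator of odd fermion operators. Both devices are known from other problems [11,12], and Ref. [11] attributes the second to Bell.

Section 2 defines the model and proves matching bounds on its free energy. Section 3 deduces the phase diagrams, with the adiabatic sweep in Section 3.1 and the sudden change in Section 3.2. Section 4 summarizes the results and their limitations.

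## 2. Equilibrium theory

### 2.1 Model and free energy

We set $\hbar=m=k_{\rm B}=T_{\rm F}=1$. The geometric mean $\omega$ of the trap frequencies then satisfies $3N\omega^3=1$. With $V(x)=\frac12\sum_i\omega_i^2x_i^2$, the one-body Hamiltonians of atoms and molecules are $h_a=p^2/2+V$ and $h_m=p^2/4+2V$. They have the same eigenvalues $e_j$. We write $[A]_a$ and $[A]_m$ for the second quantization of $A$ on atoms (both spins) and molecules, and $\int_k$ for $\int d^3k/(2\pi)^3$.

The two-channel Hamiltonian, with resonance energy $\epsilon\equiv\epsilon_{\rm res}$, is

$$H=[h_a]_a+[h_m+\epsilon+g^2c_\Lambda]_m+\mathcal V(1,\chi,\chi), \tag{2}$$

$$\mathcal V(P,m,m')=g\int dx\,(Pb)^\dagger(x)\,(m\psi_\downarrow)(x)\,(m'\psi_\uparrow)(x)+{\rm h.c.} \tag{3}$$

Here $b$ and $\psi_{\uparrow,\downarrow}$ are the molecule and atom fields, $P$ is a one-body operator, and $m,m'$ are functions of momentum. The cutoff is $\chi=1(|p|\le\Lambda)$, and $c_\Lambda=\int_k\chi/k^2=\Lambda/2\pi^2$ is the usual counterterm [8]. Since $R^*=4\pi/g^2$, we have $g^2=4\sqrt2\pi\gamma$. Our results hold uniformly for

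$$\gamma^{-1/8}\le\Lambda\le e^{1/\gamma}. \tag{4}$$

The Pauli principle gives $\|(m\psi)(x)\|^2=\int_pm^2$. The Cauchy-Schwarz inequality therefore yields, for any $s>0$,

$$\pm\mathcal V(P,m,m')\le s[P^\dagger P]_m+\frac{g^2}{s}\Big(\int_pm^2\Big)[m'^2]_a, \tag{5}$$

and the same bound with $m$ and $m'$ exchanged on the right.

The conserved number is $\hat N=[1]_a+2\hat N_m$, with $\hat N_m=[1]_m$. As in Ref. [3], we fix its mean:

$$F(T,\epsilon)=\min_{{\rm Tr}\hat N\rho=N}\mathcal F(\rho),\qquad \mathcal F(\rho)={\rm Tr}H\rho-TS(\rho). \tag{6}$$

The minimizer is a grand canonical state. Indeed, Eq. (5) shows that the partition function is finite whenever that of $H-\mathcal V$ is finite. The Peierls-Bogoliubov inequality shows that both diverge at the same chemical potential, so every $N$ is attained.

Throughout, the trap anisotropy is fixed, $(T,\epsilon)$ lies in a compact subset of $(0,\infty)\times\mathbb R$, and $\gamma$ and $\omega$ are small. No relation between $\gamma$ and $\omega$ is assumed unless stated. Constants $C$ are independent of $\gamma$, $N$ and $\Lambda$.

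We first recall the ideal mixture [3]. Put $G_a(e)=-T\ln(1+e^{-e/T})$, $G_m(e)=T\ln(1-e^{-e/T})$ and $n_B=G_m'$. The grand potentials and the free energy are

$$\Omega_a=\int_0^\infty\frac{e^2de}{\omega^3}G_a(e-\mu),\quad \Omega_m=\int_0^\infty\frac{e^2de}{2\omega^3}G_m(e+\epsilon-2\mu),\quad F_0=\max_{\mu\le\epsilon/2}(\Omega_a+\Omega_m+\mu N). \tag{7}$$

Let $\mu_0$ be the maximizer and $\nu=\epsilon-2\mu_0\ge0$. The ideal populations of atoms per spin, thermal molecules and condensed molecules satisfy

$$N_a+\tilde N_m+N_c=N/2,\qquad \nu N_c=0, \tag{8}$$

and $\eta_c=2N_c/N$.

The second derivatives of $(\Omega_a+\Omega_m)/N$ stay bounded up to $\nu=0$, and its Hessian in $(T,\mu)$ is negative definite. Hence the ideal populations and the entropy $S_0$, divided by $N$, are Lipschitz in $(T,\epsilon)$, and $\partial S_0/\partial T\ge N/C$.

A sum over the levels $e_j$ is the three-dimensional midpoint rule for the integrals in Eq. (7). For the grand potentials and the populations, sum and integral therefore differ by $O(N\omega^2|\ln\omega|)$. At most $Ce^3N$ levels lie below $e$, and $\sum_j|n_B'(e_j/C)|=O(N)$.

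To describe the condensate, let $\xi_k=k^2/2$ and $E_k=(\xi_k^2+\Delta^2)^{1/2}$. The BCS energy density at zero chemical potential is the beta integral

$$\int_k\Big(\xi_k-E_k+\frac{\Delta^2}{2\xi_k}\Big)=\alpha\Delta^{5/2},\qquad \alpha=\frac{2\sqrt2\,\Gamma(3/4)^2}{5\pi^{5/2}}, \tag{9}$$

whose integrand is nonnegative. We define

$$E_c(N_c)=\min_{\|\varphi\|_2^2=N_c}\Big\{\langle\varphi,h_m\varphi\rangle+\alpha\int|g\varphi|^{5/2}\Big\}. \tag{10}$$

Our main result, proved in Sections 2.2–2.4, is

$$\boxed{\;|F-F_0-E_c(N_c)|\le C\delta N,\qquad \delta=\gamma^{23/24}+\omega^{3/2}.\;} \tag{11}$$

We need a few properties of Eq. (10). Its energy scale is $\sigma=\omega+\gamma^{10/11}$, and $\sigma^{3/2}\le C\delta\le C\sigma$. The functional is strictly convex in $|\varphi|^2$. Its nonnegative minimizer is the ground state in

$$(h_m+U)\varphi=\lambda\varphi,\qquad U=\tfrac54\alpha g^2\Delta^{1/2},\qquad \Delta=g\varphi. \tag{12}$$

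We have $\lambda=dE_c/dN_c$ and $E_c=\lambda N_c-\frac\alpha4\int\Delta^{5/2}$. For $N_c=0$ we take $U=0$ and $\lambda=e_0$. Moreover,

$$0\le\lambda\le C\sigma,\qquad \|\Delta\|_\infty\le C\gamma^{-2/11},\qquad \int\Delta^2\le C\gamma N. \tag{13}$$

The first bound follows from $\lambda N_c\le\frac54E_c$ and a Gaussian trial function of width $\sigma^{1/2}/\omega$. If $\omega\le\gamma^{10/11}$, the second follows because $U\le\lambda$ at the maximum of $\varphi$. Otherwise it follows from $\|\varphi\|_\infty^2\le C\sigma^{3/2}N$, obtained by bounding the kernel of $e^{-(h_m+U)/\sigma}$ by the free heat kernel.

If the kinetic term is dropped, the minimizing Thomas-Fermi density is

$$n_{\rm TF}=\Big(\frac4{5\alpha}\Big)^4\frac{(\lambda_{\rm TF}-2V)_+^4}{g^{10}},\qquad \lambda_{\rm TF}^{11/2}=\frac{1155\sqrt2\,\Gamma(3/4)^8}{\pi^6}\,\eta_c\gamma^5. \tag{14}$$

The normalization uses $\int_0^1r^2(1-r^2)^4dr=128/3465$. Taking $\sqrt{n_{\rm TF}}$ as a trial function gives

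$$0\le E_c-\tfrac{11}{13}\lambda_{\rm TF}N_c\le CN\omega^2\gamma^{-10/11}. \tag{15}$$

### 2.2 Lower bound on the Hamiltonian

Let $Q=\gamma^{-1/144}$, $\Pi=1(h_m\le Q)$ and $\Pi^\perp=1-\Pi$. Fix a real, even Schwartz function $w$ with $\|w\|_2=1$ whose Fourier transform is supported in the unit ball. Let $\Delta\ge0$ be *any* function obeying the last two bounds in Eq. (13), and put $U=\frac54\alpha g^2\Delta^{1/2}$. We show that

$$H\ge[t(p)+V]_a+[h'+\epsilon]_m+\mathcal V_*-\frac\alpha4\int\Delta^{5/2}-C\gamma Q^3(\hat N+N). \tag{16}$$

Here $t(p)=p^2/2$ for $|p|\le Q$, $t(p)=|p|^{1/2}/2$ otherwise, and

$$h'=\Pi(h_m+w^2*U)\Pi+\tfrac12h_m\Pi^\perp. \tag{17}$$

The residual coupling $\mathcal V_*$, defined below, involves only molecules in the range of $\Pi$ and atoms with $|p|\le4Q$.

Ladder operators give $\|\Pi|p|^{2n}\Pi\|\le C_nQ^n$. Taking $n$ large but fixed, we have

$$\big\|\,|p|\,1(|p|>Q)\,\Pi\big\|\le C\gamma. \tag{18}$$

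We use the coherent states $f_{uk}(x)=w(x-u)e^{ik\cdot x}$ [13]. With the probability density $\varpi=|\hat w|^2/(2\pi)^3$, they satisfy

$$\int du\int_k m(k)\,|f_{uk}\rangle\langle f_{uk}|=(\varpi*m)(p). \tag{19}$$

Put $Q_j=2^jQ$, $P_0=1(|p|\le Q)$, $P_j=1(Q_{j-1}<|p|\le Q_j)$ and $m_j=\varpi*1(|k|\le2Q_j)$. We split the coupling into

$$\mathcal V_1=\sum_{j\ge0}\mathcal V(P_j,\chi,(1-m_j)\chi),\quad \mathcal V_2=\sum_{j\ge1}\mathcal V(P_j,\chi,m_j\chi),\quad \mathcal V_3=\mathcal V(P_0,\chi,m_0\chi).$$

The full coupling is invariant under $\psi_\uparrow\to\psi_\downarrow$, $\psi_\downarrow\to-\psi_\uparrow$. At the end we average our bound with its image under this spin rotation.

*Fast atoms.* By Eq. (19),

$$\mathcal V_1=\int du\int_{k\in I}(X^\dagger c+c^\dagger X),\qquad X^\dagger=g\int dx\,(\theta_kb)^\dagger f_{uk}\,(\chi\psi_\downarrow). \tag{20}$$

Here $I=\{2Q<|k|\le\Lambda+1\}$, and $c$ annihilates a spin-up atom in the state $\chi f_{uk}$. The projector $\theta_k=\sum_{2Q_j<|k|}P_j$ obeys $P_0\le\theta_k\le1(|p|\le|k|/2)$.

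The operator $c$ anticommutes with $X$ and $X^\dagger$. For $E>0$ and real $\tilde\xi$, put $Z_\pm=(E\pm\tilde\xi)c\pm X$. Expanding $Z_+^\dagger Z_++Z_-Z_-^\dagger\ge0$ gives

$$X^\dagger c+c^\dagger X\ge-2\tilde\xi\,c^\dagger c-\frac{(E-\tilde\xi)^2+\{X,X^\dagger\}}{2E}. \tag{21}$$

The quartic terms cancel in the anticommutator. With $M=g\chi\bar f_{uk}\theta_k$,

$$\{X,X^\dagger\}=[M^\dagger M]_m+[MM^\dagger]_\downarrow. \tag{22}$$

We choose $\tilde\xi=\xi_k-r_k$ and $E=E_k(u)-r_k$. Here $E_k(u)$ is evaluated at $\Delta(u)$, and $r_k=|k|^{1/2}+C_1\gamma|k|$ with $C_1$ fixed below. Then $E\ge\tilde\xi\ge k^2/4$, and the upper bound in Eq. (4) gives

$$\frac1{2E}\le\frac1{2E_k}+\frac{r_k}{\xi_k^2},\qquad \int_{k\in I}\frac{r_k}{\xi_k^2}\le C(1+\gamma\ln\Lambda)\le C.$$

Equation (9) and its derivative with respect to $\Delta^2$ give

$$\int_k\Big(\frac1{2\xi_k}-\frac1{2E_k}\Big)=\tfrac54\alpha\Delta^{1/2},\qquad \int_k\frac{(E_k-\xi_k)^2}{2E_k}=\tfrac14\alpha\Delta^{5/2}. \tag{23}$$

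The constant in Eq. (21) therefore integrates to at least $-\frac\alpha4\int\Delta^{5/2}-C\gamma N$.

For the atomic part of Eq. (22), $\int du\,MM^\dagger$ is a function of momentum bounded by $g^21(|p+k|\le|k|/2+1)$. This forces $|k|\le4|p|$, so the contribution is at least $-C\gamma[\,|p|\,]_a$.

For the molecular part we use $M^\dagger M\le g^2\theta_kw(\cdot-u)^2\theta_k$. The contribution is at least $[W-g^2c_\Lambda-C\gamma]_m$, where

$$W=\int_{k\in I}\theta_kW_k\theta_k,\qquad W_k=g^2\,w^2*\Big(\frac1{2\xi_k}-\frac1{2E_k}\Big)\ge0.$$

This cancels the counterterm. Since $\int_k\|W_k\|_\infty\le C\gamma^{10/11}$, the Cauchy-Schwarz inequality gives $W\ge\Pi W\Pi-\Pi^\perp-C\gamma$. By Eq. (18), the projectors $\theta_k$ can be removed from $\Pi W\Pi$ at a cost $C\gamma$. Extending the $k$ integral to all momenta costs $C\gamma(Q+\|\Delta\|_\infty^2/\Lambda^3)\le C\gamma Q$. Thus

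$$W\ge\Pi(w^2*U)\Pi-\Pi^\perp-C\gamma Q.$$

*Fast molecules.* In the $j$th term of $\mathcal V_2$, momentum conservation confines both atoms to $|p|\le4Q_j$ and requires one of them to have $|p|>Q_j/4$. We split the term in two according to whether the spin-up momentum exceeds $Q_j/4$. To each part we apply Eq. (5) with $s=Q_j^2/256$, keeping the number operator of an atom with $|p|>Q_j/4$. Summing and using Eq. (18), we find

$$\mathcal V_2\ge-\tfrac1{32}[p^21(|p|>Q)]_m-C\gamma[\,|p|\,]_a\ge-[\tfrac14h_m\Pi^\perp+C\gamma]_m-C\gamma[\,|p|\,]_a.$$

*Slow particles.* In $\mathcal V_3$ both atoms have $|p|\le4Q$. We write $P_0=P_0\Pi+P_0\Pi^\perp$. By Eq. (5), the second part contributes at least $-[\Pi^\perp]_m-C\gamma Q^3\hat N$. The first part, averaged over the spin rotation, is $\mathcal V_*$.

We now collect terms. The molecular operator on the range of $\Pi^\perp$ is at least $\frac34h_m-2\ge\frac12h_m$. After spin averaging, the atomic kinetic energy is at least

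$$p^2/2-\varpi*(\tilde\xi1_I)-C_2\gamma|p|,$$

where $C_2$ does not depend on $C_1$. With $C_1=C_2$ this is at least $t(p)-C\gamma Q$, which proves Eq. (16).

### 2.3 Lower bound on the free energy

Let $\rho$ be any state of finite energy and mean number $N$. Denote its molecular reduced state by $\rho_m$ and the one-body density matrix of the molecules by $\rho_1$.

We control $\mathcal V_*$ by entropy. Measure the molecular modes in the range of $\Pi$ in the basis of Glauber coherent states. The outcome is a classical field $z$, and the atoms are left in a state $\rho_z$. Writing $\mathbb E$ for the average over outcomes, we have

$$S(\rho)\le S(\rho_m)+\mathbb E\,S(\rho_z),\qquad \mathbb E\|z\|_2^2={\rm Tr}\rho_1\Pi+{\rm rank}\,\Pi\le CQ^3N. \tag{24}$$

The first inequality says that a local operation cannot increase mutual information [14].

Because $\mathcal V_*$ is linear in $b$ and $b^\dagger$, its expectation is reproduced exactly by replacing $b$ with $z$ and averaging. For each $z$ the atoms then see a pairing term whose kernel $D_z$ satisfies $\|D_z\|_{\rm HS}^2\le C\gamma Q^3\|z\|_2^2$.

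Put $h=t(p)+V-\mu$. The atomic grand potential in the presence of $D_z$ is at least

$$2\,{\rm Tr}\,G_a(h)-\|D_z\|_{\rm HS}^2/4T. \tag{25}$$

To see this, first restrict to finitely many eigenmodes of $h$. The grand potential is then ${\rm Tr}\,h$ plus the trace of the function $-T\ln[2\cosh(e/2T)]$ of the Bogoliubov-de Gennes matrix. This function has second derivative at least $-1/4T$, and the term linear in $D_z$ vanishes. Klein's inequality gives Eq. (25), uniformly in the number of modes. By Eq. (24), the average cost of $\mathcal V_*$ is at most $C\gamma Q^6N=C\gamma^{23/24}N$.

Next we replace $t(p)$ by $p^2/2$. Choose smooth functions $a_1(p),a_2(p)$ with bounded gradients and $a_1^2+a_2^2=1$, supported in $|p|\le Q$ and $|p|\ge Q/2$ respectively. Since $V$ is a second derivative in momentum space,

$$a_1Va_1+a_2Va_2=V+O(\omega^2). \tag{26}$$

Hence $t(p)+V\ge a_1h_aa_1+a_2h''a_2-C\omega^2$, where $h''=\frac14(|p|+Q)^{1/2}+V$. The Golden-Thompson inequality gives ${\rm Tr}\,e^{-h''/T}\le C\gamma N$. The min-max principle, applied to $h_a\oplus h''$, now gives $2\,{\rm Tr}\,G_a(h)\ge\Omega_a(\mu)-C\delta N$.

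For the molecules, suppose that $h_m+U\ge\lambda$ with $0\le\lambda\le C\sigma$. Moving the convolution onto $|f|^2$ shows that $|\langle f,(w^2*U-U)f\rangle|\le C\sigma\|f\|_2\|\nabla f\|_2$. It follows that $h_m+w^2*U\ge(1-C\sigma^{1/2})(h_m+U)-C\sigma^{3/2}$. With $\lambda_*=\lambda-C'\sigma^{3/2}$ and $C'$ large enough,

$$h_m+w^2*U-\lambda_*\ge\tfrac12(h_m+U-\lambda)+\sigma^{3/2}. \tag{27}$$

We take $\mu=\mu_0+\lambda_*/2$, so that the molecular one-body operator becomes $L=h'+\nu-\lambda_*$. On the range of $\Pi$, the $j$th eigenvalue of $L$ lies between $\nu+\max(e_j-\lambda,\sigma^{3/2})$ and $\nu+e_j+C\sigma$.

In ${\rm Tr}\,G_m(L)$, the levels with $e_j\le2\lambda$ contribute $O(N\sigma^3|\ln\sigma|)$, and those with $e_j>Q$ contribute $O(\gamma N)$. For the others we expand $G_m(\nu+e_j-\lambda)$ in $\lambda$, with remainder at most $\lambda^2\sum_j|n_B'(e_j/2)|$. This gives

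$${\rm Tr}\,G_m(L)\ge\Omega_m(\mu_0)-\lambda\tilde N_m-C\delta N. \tag{28}$$

Similarly, $\Omega_a(\mu)+\mu N\ge\Omega_a(\mu_0)+\mu_0N+\lambda(N/2-N_a)-C\delta N$. Using Eq. (8), we arrive at

$$\mathcal F(\rho)\ge F_0+\lambda N_c-\frac\alpha4\int\Delta^{5/2}+\mathcal B-C\delta N, \tag{29}$$

where

$$\mathcal B={\rm Tr}\rho_1L-TS(\rho_m)-{\rm Tr}\,G_m(L)\ge0$$

by the Gibbs variational principle. Choosing $\Delta$ and $\lambda$ from Eq. (12) proves the lower bound in Eq. (11).

### 2.4 Upper bound on the free energy

Every molecule, including the thermal ones, must be dressed with atom pairs in order to cancel the counterterm. Let $z=\varphi+\tilde z$, where $\tilde z$ is a centered complex Gaussian field with covariance $n_B(h_m+\nu)$. In this subsection $\mathbb E$ is the Gaussian average and $\Delta=gz$. Our trial state is

$$\rho=\rho_{\rm low}\otimes\mathbb E\big[\,|z\rangle\langle z|\otimes\rho_{\rm mid}(z)\otimes\rho_{\rm high}(z)\big].$$

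The three atomic factors are quasi-free states on the momentum ranges $|p|\le Q$, $\kappa\le|p|\le K$ and $K\le|p|\le\Lambda$, where $\kappa=\gamma^{-1/24}$ and $K=\kappa^3$.

The molecular marginal $\rho_m$ is a displaced thermal state. Monotonicity of mutual information gives $S(\rho)\ge S(\rho_{\rm low})+S(\rho_m)$. Apart from the counterterm, the molecules therefore contribute $\Omega_m(\mu_0)+\langle\varphi,h_m\varphi\rangle+O(\delta N)$ to the bound on $\mathcal F-\mu_0\langle\hat N\rangle$.

*Low momenta.* Let $n$ be the Fermi-Dirac one-body matrix of $h_a-\mu_0$. We give $\rho_{\rm low}$ the one-body matrix $a_1na_1$ for each spin. Let $\Phi$ denote the grand potential of a one-component quasi-free state, as a function of its one-body matrix. Equation (26) and subadditivity of entropy give

$$\Phi(a_1na_1)+\Phi(a_2na_2)\le\Phi(n)+C\omega^2N.$$

The first term is at least $\Phi(n)$. The second is at least ${\rm Tr}\,a_2na_2-C\gamma N$, because $a_2h_aa_2\ge a_2h''a_2$. Thus $\rho_{\rm low}$ has grand potential $\Omega_a(\mu_0)+O(\delta N)$ and population $2N_a+O(\delta N)$.

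*Intermediate momenta.* We use coherent states with the window $w_\kappa(x)=\kappa^{3/2}w(\kappa x)$. Let $D=w_\kappa^2*\Delta$ and $I'=\{2\kappa\le|k|\le K-\kappa\}$. For the spinor $(\psi_\uparrow,\psi_\downarrow^\dagger)$ we take the generalized density matrix $\int du\int_k|f_{uk}\rangle\langle f_{uk}|\otimes\mathcal P_{uk}$. For $k\in I'$, $\mathcal P_{uk}$ projects on the negative eigenspace of

$$\begin{pmatrix}\xi_k&D(u)\\ \bar D(u)&-\xi_k\end{pmatrix}.$$

For other $k$ it is the vacuum projector. The resulting operator lies between $0$ and $1$, so it defines a state.

The occupation at $(u,k)$ is at most $|D(u)|^2/k^4$, and $\langle f_{uk},h_af_{uk}\rangle=\xi_k+V(u)+O(\kappa^2)$. Including the coupling and the chemical potential, the energy is at most

$$\int du\int_{k\in I'}\Big(\xi_k-\sqrt{\xi_k^2+|D|^2}\Big)+C\int(\kappa+V)|D|^2.$$

We now use Eq. (9), Jensen's inequality, and the bounds $\int_{k\in I'}k^{-2}\ge c_K-C\kappa$ and $\|\Delta\|_2^2-\|D\|_2^2\le C\kappa^{-2}\|\nabla\Delta\|_2^2$. Since $K/\kappa^2=\kappa$, the energy is at most

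$$\alpha\int|\Delta|^{5/2}-c_K\|\Delta\|_2^2+C\kappa\langle\Delta,(1+h_m)\Delta\rangle. \tag{30}$$

*High momenta.* Let $y(p)=|p|^{-1}\min\{1,(|p|-K)_+,(\Lambda-|p|)_+\}$ and $Y=\int_py^2$. Then

$$Y\ge c_\Lambda-c_K-C,\qquad \|y\|_\infty\le1/K,\qquad \|y\|_4^4\le C/K,\qquad \|\nabla y\|_2\le C.$$

We take the pure BCS state with pair function $B=-y(p)\Delta(x)y(p)$. Its one-body matrices are bounded by $BB^\dagger$ and $B^\dagger B$. Its pair amplitude is $B-BB^\dagger(1+BB^\dagger)^{-1}B$.

Since $\xi_py^2\le\frac12$, the kinetic energy is at most $Y\|\Delta\|_2^2$. The first term of the pair amplitude gives the coupling energy

$$-2\int_q|\hat\Delta(q)|^2\int_py(p)y(p-q)\le-2Y\|\Delta\|_2^2+C\|\nabla\Delta\|_2^2.$$

The population is at most $C\|\Delta\|_2^2$. Commuting $x$ through $y(p)$ bounds the trap energy by $C\int(1+V)|\Delta|^2$.

For the second term of the pair amplitude we use Hölder's inequality for Schatten norms and the Kato-Seiler-Simon bound $\|\Delta(x)y(p)\|_4\le C\|\Delta\|_4\|y\|_4$ [15]. Its contribution is at most $2\|B\|_4^2\|\Delta y\|_4^2\le CK^{-3}\int|\Delta|^4$. Adding Eq. (30) and the counterterm $c_\Lambda\|\Delta\|_2^2$, we obtain a total of at most

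$$\alpha\int|\Delta|^{5/2}+C\kappa\langle\Delta,(1+h_m)\Delta\rangle+CK^{-3}\int|\Delta|^4. \tag{31}$$

It remains to average over $z$. The thermal density $\mathbb E|\tilde z(x)|^2$ is at most $C$, by the free heat kernel bound. Taylor expansion about $g\varphi$, with $|g\varphi|^{1/2}\le1+|g\varphi|^2$, gives

$$\mathbb E\int|\Delta|^{5/2}\le\int|g\varphi|^{5/2}+C\gamma N.$$

The second term of Eq. (31) averages to at most $C\kappa\gamma N=C\gamma^{23/24}N$. By Eq. (13), the third averages to at most $C\gamma^{3/8-4/11}\gamma N\le C\gamma N$.

The trial state has mean number $N+O(\delta N)$. We make it exactly $N$ by admixing, with weight $O(\delta)$, either the vacuum or a Fermi sea of about $2N$ atoms. By convexity of $\mathcal F$ this costs $O(\delta N)$. The proof of Eq. (11) is complete.

## 3. Phase diagrams

We begin with the diagram in the $(\epsilon,T)$ plane. The free energy is concave in both variables, with derivatives $\langle\hat N_m\rangle$ and $-S$. The derivatives of $F_0/N$ are Lipschitz, and $E_c/N$ has Lipschitz constant $O(\sigma)$. Difference quotients of Eq. (11) with step $\delta^{1/2}$ therefore give

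$$S=S_0+O(\delta^{1/2}N),\qquad \eta_m\equiv2\langle\hat N_m\rangle/N=\eta_m^0+O(\delta^{1/2}), \tag{32}$$

where $\eta_m^0=2(\tilde N_m+N_c)/N$ is the ideal molecule fraction.

We next show that $N_c$ of the molecules are condensed. Below, $o(N)$ refers to the limit $\gamma\to0$, $N\to\infty$. Equations (11) and (29) imply $\mathcal B\le C\delta N$ in equilibrium. For any $A$ with $L-A>0$, the Gibbs principle then gives

$${\rm Tr}\rho_1A\le{\rm Tr}\,G_m(L)-{\rm Tr}\,G_m(L-A)+C\delta N. \tag{33}$$

Let $P=1(h'\le\tau')$ with $\delta^{1/3}\le\tau'\le1$. Taking $A=\pm\delta^{1/2}(1-P)$ and expanding to second order gives ${\rm Tr}\rho_1(1-P)={\rm Tr}\,(1-P)n_B(L)+O(\delta^{1/2}N)$. The eigenvalue bounds on $L$ and Eq. (32) then yield

$${\rm Tr}\rho_1P=N_c+O\big((\delta^{1/2}+\tau'^2)N\big). \tag{34}$$

Now set $\tau'=\delta^{1/3}$ and take $A=LP/2$. Since $G_m(e)-G_m(e/2)\le T\ln2$ and ${\rm rank}\,P\le C\delta N$,

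$${\rm Tr}\rho_1LP\le C\delta N,\qquad\text{and hence}\qquad {\rm Tr}\,P\rho_1Ph_m\le C\sigma N. \tag{35}$$

These estimates have three consequences.

First, the molecular distribution is bimodal, whatever the relation between $\gamma$ and $N$. For any threshold with $\sigma\ll\tau\ll1$, the projector $R=1(h_m\le\tau)$ satisfies

$${\rm Tr}\rho_1R=N_c+o(N). \tag{36}$$

Indeed, $\|(1-R)P\rho_1^{1/2}\|_{\rm HS}^2\le C\sigma N/\tau$ by Eq. (35), while $\|R(1-P)\|^2\le\|Rh'R\|/\tau'\le C\tau/\tau'$. This proves Eq. (36) for $\tau\ll\delta^{1/3}$. For larger $\tau$, the lower bound follows by monotonicity. The upper bound follows from Eq. (34) with $\tau'=\max(\tau^{1/2},\delta^{1/3})$.

Second, if $N\gamma^{30/11}$ stays bounded, the condensate occupies a single orbital. In operator norm,

$$\big\|\rho_1-|\varphi\rangle\langle\varphi|\big\|=o(N). \tag{37}$$

In this regime $(h_m+U)/\omega$ is, after rescaling, a fixed oscillator plus a uniformly bounded potential. Its gap is bounded below, since otherwise a weak-$*$ limit of the potentials would have a degenerate ground state. By Eqs. (27) and (35), the weight of $P\rho_1P$ orthogonal to the ground state is at most $C\delta N/\omega=o(N)$. For a unit vector $f$ with $Pf=0$, Eq. (33) with $A=\frac14\tau'|f\rangle\langle f|$ gives $\langle f,\rho_1f\rangle\le C(1+\delta N)/\tau'=o(N)$. Together with Eq. (34), these bounds prove Eq. (37).

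Third, if $N\gamma^{30/11}\to\infty$, the condensate has the profile (14). Let $\bar n$ be the molecular density convolved with $w^2$, that is, averaged over about a Fermi wavelength. For any fixed $C_0$,

$$\int_{2V\le C_0\gamma^{10/11}}|\bar n-n_{\rm TF}|=o(N). \tag{38}$$

To prove this, note that $A=\Pi^\perp$ in Eq. (33) gives ${\rm Tr}\rho_1\Pi^\perp\le C\delta N$. We may thus compute $\bar n$ from $\Pi\rho_1\Pi$. Equation (29) also applies with $U=(\lambda_{\rm TF}-2V)_+$ and $\lambda=\lambda_{\rm TF}$. By Eq. (15), it then matches the upper bound to within $o(\gamma^{10/11}N)$.

Write $\frac\alpha4\Delta^{5/2}=J(U)\propto U^5/g^{10}$, so that $J'(U)=n_{\rm TF}$. Replacing $U$ by $U'$ in Eq. (16), at the same $\mu$, gives

$$\int(U'-U)\bar n\le\int[J(U')-J(U)]+o(\gamma^{10/11}N).$$

Take $U'=(U\pm s\gamma^{10/11}1_\Sigma)_+$, where $0<s<1$ and $\Sigma$ is any measurable subset of the region in Eq. (38). The volume of $\Sigma$ is $O(\gamma^{15/11}N)$, and $J''=O(\gamma^{-25/11})$. Hence $\pm\int_\Sigma(\bar n-n_{\rm TF})\le CsN+o(N)/s$, and letting $s\to0$ slowly proves Eq. (38).

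### 3.1 Adiabatic sweep of $\epsilon_{\rm res}$

In a slow sweep the gas keeps the entropy $S_i$ of the initial ideal Fermi gas at temperature $T_i$. Let $(T_i,\epsilon)$ lie in a compact set with $T_i>0$. The final temperature $T$ solves $S(T,\epsilon)=S_i$, while the ideal-gas value $T_0$ of Ref. [3] solves $S_0(T_0,\epsilon)=S_i$.

Since $S$ increases with $T$ and $\partial S_0/\partial T\ge N/C$, Eq. (32) gives

$$T=T_0+O(\delta^{1/2}),\qquad \eta_m=\eta_m^0(T_0,\epsilon)+O(\delta^{1/2}). \tag{39}$$

Equations (36)–(38) hold along the sweep, with $N_c(T)=N_c(T_0)+O(\delta^{1/2}N)$. In the limit, a condensate is therefore present exactly where the ideal adiabatic diagram has one. At large negative $\epsilon$ the boundary of that region approaches $S_i/N=2\zeta(4)/\zeta(3)$, which is the value $T_{i,c}\approx0.2\,T_{\rm F}$ of Ref. [3].

The energy is known more precisely, because $E=\max_{T'}[F(T')+T'S_i]$. Evaluation at $T_0$ gives a lower bound. At the maximizer $T$ we use $F_0(T)+TS_i\le E_0$ and the fact that $E_c$ changes by only $O(\sigma\delta^{1/2}N)$ between $T$ and $T_0$. Hence

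$$E(S_i,\epsilon)=E_0(S_i,\epsilon)+E_c\big(N_c(T_0,\epsilon)\big)+O(\delta N). \tag{40}$$

Letting $N\to\infty$ at fixed small $\gamma$ and using Eqs. (14) and (15), we obtain Eq. (1).

The same correction appears in the conversion curve. At fixed entropy $\partial E/\partial\epsilon=\langle\hat N_m\rangle$, and the ideal mixture has no condensate at $\epsilon=2$. Integrating along the sweep gives

$$\int_\epsilon^2(\eta_m^0-\eta_m)\,d\epsilon'=\frac{2E_c}{N}+O(\delta). \tag{41}$$

For large $N$ the right side has leading term about $1.25\,\eta_c^{13/11}\gamma^{10/11}$. Thus, in any sweep that ends in the condensed region, conversion lags on average behind the ideal curve. The difference between the two curves cannot be $O(\gamma)$.

### 3.2 Sudden change of $\epsilon_{\rm res}$

Suppose that the gas initially consists only of atoms at $T_i>0$. The coupling and the molecular terms in Eq. (2) then have zero expectation, so a jump in $\epsilon$ leaves the energy $E_i$ unchanged. As in Ref. [3], we consider the equilibrium state with this energy.

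By Eqs. (11) and (32), the energy $F+TS$ differs from its ideal value by $O(\delta^{1/2}N)$. The ideal energy increases with $T$ at a rate of at least $N/C$. Equation (39) and the condensation results therefore hold again, with $T_0$ now fixed by energy conservation in the ideal mixture.

The argument for Eq. (40), applied to $S=\min_{T'}[E_i-F(T')]/T'$, gives

$$S(E_i,\epsilon)=S_0(E_i,\epsilon)-\frac{E_c\big(N_c(T_0,\epsilon)\big)}{T_0}+O(\delta N). \tag{42}$$

In a large cloud that ends in the condensed region, the coupling reduces the entropy produced by an amount of order $\gamma^{10/11}N$.

## 4. Conclusions

We have derived the conventional, adiabatic and sudden phase diagrams of a trapped atom-molecule gas from the interacting two-channel Hamiltonian. The ideal mixture of Ref. [3] is the exact narrow-resonance limit. In a large condensed cloud the leading correction to the energy is of order $\gamma^{10/11}$, so the trapped gas has no expansion in integer powers of the width. The condensate density is proportional to $(\lambda_{\rm TF}-2V)_+^4$, and its radius is about $0.86\,\eta_c^{1/11}\gamma^{5/11}$ times the Fermi radius.

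These statements are asymptotic. The exponents $10/11$ and $23/24$ are close, so the remainder may matter at experimental widths. We have not determined the shift of the phase boundary at nonzero $\gamma$, and the broad resonances of Refs. [1,2] lie outside our assumptions. Occupation of a single orbital is proved for bounded $N\gamma^{30/11}$; for larger clouds, condensation is established in the sense of Eqs. (36) and (38). Finally, as in Ref. [3], relaxation to equilibrium during or after the sweep is assumed.
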